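\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\idelbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A sharp condition for Griffiths semipositivity]
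{A sharp integrability condition for Griffiths semipositivity from optimal $\dbar$-estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L05, Secondary 32W05, 32U05, 32E30.}
\keywords{Singular Hermitian metrics, optimal $L^2$-estimates, Griffiths positivity, Nakano positivity, $\log\log$ theorem.}

\begin{document}

\begin{abstract}
Let $h$ be a singular Hermitian metric that is Nakano semipositive in the sense of optimal $L^2$-estimates. We prove that $h$ coincides almost everywhere with a Griffiths semipositive metric as soon as $\log^+\log^+|h^*|$ is locally in $L^p$ for some $p>1$. On a connected manifold of dimension at least two, this needs to be assumed only near a single point. The statement is false for $p=1$: every holomorphic vector bundle carries a Nakano semipositive metric with $\log^+\log^+|h^*|\in L^1_{\loc}$ that is nowhere Griffiths semipositive. We also show that, in dimension at least two, top-degree estimates alone do not suffice even if $h^*\in L^\alpha_{\loc}$ for all $\alpha<1$.
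\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $E$ be a holomorphic vector bundle on a complex manifold $X$ of dimension $n$. For a smooth Hermitian metric on $E$, Nakano semipositivity implies Griffiths semipositivity by linear algebra. For a singular Hermitian metric $h$ there may be no usable curvature tensor \cite{Rau15}, and the two notions are defined by different means. Griffiths semipositivity asks that $|\xi|^2_{h^*}$ be plurisubharmonic (psh) for every local holomorphic section $\xi$ of $E^*$. Nakano semipositivity, in the approach of \cite{DNWZ23}, asks that $\dbar u=g$ be solvable with optimal $L^2$-estimates for $E$-valued $(n,q)$-forms $g$, where $1\leq q\leq n$ (Definition~\ref{def-optimal}). Whether the second property implies the first was asked in \cite[Question~7.3]{Ina22} and, for line bundles, in \cite[Remark~1.9]{DNW21}.

The known affirmative answers all control $h^*$ near every point. Liu treats continuous metrics in \cite{Liu-a}, and lower semicontinuous metrics with strongly upper semicontinuous dual in \cite{Liu-b}. Matsumura \cite[Theorem~1.1]{Mat26} removes semicontinuity: if $h^*\in L^1_{\loc}$ and the estimates hold for $q=n$, then $h$ is almost everywhere equal to a Griffiths semipositive metric. Liu and Zhang \cite{LZ26} obtain related results on partial positivity, again with $h^*$ locally integrable or upper semicontinuous.

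In this paper we ask whether such an assumption is needed at all. We show that it can be weakened by two logarithms, that for $n\geq2$ it is needed only near one point, and that it cannot be dropped. Let $|h^*|$ be the largest eigenvalue of $h^*$ with respect to a smooth metric, and put
\[
 \ell_h:=\log^+\log^+|h^*|.
\]
Another choice of smooth metric changes $\ell_h$ by a locally bounded function. When $h^*$ is not locally integrable, a form that is square integrable for $h$ need not define a current. We therefore take $u$ and $g$ to have coefficients in $L^2_{\loc}$, as is done for $q=1$ in \cite[Definition~1.1]{Liu-a}.

\begin{thm}\label{thm-main}
Let $X$ be connected, let $p>1$, and let $h$ be a singular Hermitian metric on $E$ satisfying the optimal $L^2$-estimate condition for $q=n$. Assume one of the following.
\begin{enumerate}
\item[(a)] $n=1$ and $\ell_h\in L^p_{\loc}(X)$.
\item[(b)] $n\geq2$, $\ell_h\in L^p_{\loc}(U)$ for some nonempty open set $U\subset X$, and $h$ satisfies the solvability condition of Definition~\ref{def-optimal} for $1\leq q<n$.
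\end{enumerate}
Then $h$ coincides almost everywhere on $X$ with a Griffiths semipositive metric.
\end{thm}

The solvability condition involves no estimate, and every Nakano semipositive metric satisfies it. For example, if $n\geq2$, a Nakano semipositive metric that is continuous and positive definite at one point is Griffiths semipositive on all of $X$, after modification on a null set. The conditions on $\ell_h$ are also necessary, since a Griffiths semipositive metric has locally bounded dual.

The next theorem shows that the range $p>1$ is exact in every dimension and every rank.

\begin{thm}\label{thm-sharp}
Let $h_0$ be any smooth Hermitian metric on $E$, let $\mu$ be a smooth volume form on $X$, and let $\e>0$. There is a lower semicontinuous function $\varphi\colon X\to[0,\infty]$ with
\[
 \int_{\{\varphi>0\}}(1+\log^+\varphi)\,d\mu<\e
\]
such that $h=h_0e^{-\varphi}$ is Nakano semipositive, but on no nonempty open set does $h$ coincide almost everywhere with a Griffiths semipositive metric. This metric satisfies $\ell_h\in L^1_{\loc}(X)$.
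\end{thm}

Thus, among all measurable metrics, Nakano semipositivity does not imply Griffiths semipositivity. Even $\cO_{\mathbb P^n}(-1)$ has a Nakano semipositive metric. Two explicit examples account for the remaining hypotheses of Theorem~\ref{thm-main}.

\begin{thm}\label{thm-examples}
Let $E$ be the trivial line bundle.
\begin{enumerate}
\item[(1)] For $n\geq2$, the metric $h=|z_n|^2e^{-|z|^2}$ on $\C^n$ satisfies the optimal $L^2$-estimate condition for $q=n$.
\item[(2)] The metric $h=\exp(-e^{1/y^2}-|z|^2)$ on the unit disc, where $y=\Im z$, is Nakano semipositive.
\end{enumerate}
\end{thm}

In both examples $h^*$ is not locally essentially bounded, so the conclusion of Theorem~\ref{thm-main} fails. By (1), the solvability condition in (b) cannot be omitted. Moreover, if $n\geq2$ and only top-degree estimates are available, the hypothesis $h^*\in L^1_{\loc}$ of \cite{Mat26} cannot be relaxed to $h^*\in L^\alpha_{\loc}$ for all $\alpha<1$. By (2), one open set is not enough when $n=1$.

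One may also allow $u$ and $g$ to have coefficients in $L^1_{\loc}$; for $h^*\in L^1_{\loc}$ this is exactly the condition used in \cite{Mat26}. We prove Theorems~\ref{thm-main} and~\ref{thm-examples} under both conventions. Theorem~\ref{thm-sharp} is proved only for $L^2_{\loc}$ coefficients. For Nakano semipositive metrics in the $L^1_{\loc}$ convention and $n\geq2$, we do not know whether the assumption on $U$ can be dropped.

The new point in the proof of Theorem~\ref{thm-main} is that local integrability of $h^*$ is deduced from the $\dbar$-equation. For this we combine Domar's method \cite{Dom57} for the Levinson--Sj\"oberg $\log\log$ theorem with the \v Cech--Dolbeault description of the residue \cite[Chapter~5, \S1]{GH78}, applied on the complement of a hyperplane. Once $h^*$ is known to be integrable, the conclusion is Matsumura's theorem. Theorem~\ref{thm-sharp} rests on H\"ormander's estimate and on an exhaustion argument of the kind used in Carleman approximation.

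\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We begin with the definitions. A singular Hermitian metric is measurable, and finite and positive definite almost everywhere (see \cite{HPS18}). Fix $s\in\{1,2\}$, and call a form \emph{admissible} if its coefficients belong to $L^s_{\loc}$. The operator $\dbar$ acts on admissible forms in the sense of distributions. Both values of $s$ are allowed in Sections~\ref{sec-main} and~\ref{sec-examples}.

\begin{defn}\label{def-optimal}
Let $1\leq q\leq n$.

(i) The metric $h$ satisfies the \emph{optimal $L^2$-estimate condition} for $q$ if the following holds for every Stein coordinate neighbourhood $\Omega\subset X$, every K\"ahler form $\omega$ on $\Omega$, and every smooth strictly psh function $\psi$ on $\Omega$. Put $B=[\idelbar\psi\otimes\mathrm{Id}_E,\Lambda_\omega]$. If $g\in L^2_{n,q}(\Omega,E;\omega,he^{-\psi})$ is admissible and $\dbar$-closed, and
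\[
 M(g):=\int_\Omega\langle B^{-1}g,g\rangle_{\omega,h}\,e^{-\psi}\,dV_\omega<\infty,
\]
then there is an admissible form $u$ such that
\begin{equation}\label{eq-optimal}
 \dbar u=g,\qquad \int_\Omega|u|^2_{\omega,h}\,e^{-\psi}\,dV_\omega\leq M(g).
\end{equation}
We call $h$ \emph{Nakano semipositive} if this holds for all $q$.

(ii) The metric $h$ satisfies the \emph{solvability condition} for $q$ if the following holds for every Stein open set $\Omega$ that is relatively compact in a coordinate chart. Each admissible $\dbar$-closed $E$-valued $(n,q)$-form $g$ with $\|g\|_h^2:=\int_\Omega|g|^2_h<\infty$ equals $\dbar u$ for an admissible $u$ with $\|u\|_h<\infty$. Here the norms use the Euclidean metric of the chart.
\end{defn}

Taking $\psi=|z|^2$ and $\omega=\idelbar\psi$ shows that (i) implies (ii), with the additional bound $\|u\|_h\leq C_\Omega\|g\|_h$.

The proof goes as follows. If $h^*$ is not integrable near a point, there are top-degree forms concentrated at that point with integral one and arbitrarily small norm. By solving $\dbar$ repeatedly, we express their integrals as residues of holomorphic forms. The assumption on $\ell_h$ forces these residues to be small, which is a contradiction. This reduces the theorem to the integrable case.

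In local arguments we fix coordinates and a trivialization of $E$, and compute $|h^*|$ in this trivialization. Then $|e|^2\leq|h^*|\,|e|_h^2$ for all vectors $e$, at almost every point. We write $\Delta$ for the unit disc. For $\xi\in E^*_x$, let $\xi^\sharp\in E_x$ be the vector corresponding to $\xi$ under $h$, so that $\xi(\xi^\sharp)=|\xi|^2_{h^*}=|\xi^\sharp|^2_h$.

The integrable case is \cite[Theorem~1.1]{Mat26}. We include a short proof because only bounded data are needed, which matters when $s=2$. The dual inequality \eqref{eq-dual} comes from \cite{Liu-b,Mat26}.

\begin{prop}\label{prop-integrable}
If $|h^*|\in L^1_{\loc}$ and $h$ satisfies the optimal $L^2$-estimate condition for $q=n$, then $h$ coincides almost everywhere with a Griffiths semipositive metric. In particular $|h^*|\in L^\infty_{\loc}$.
\end{prop}

\begin{proof}
We work on a coordinate ball, with $\omega=\idelbar|z|^2$ and $\psi=t|z-x|^2$, so that $B=nt$ in top degree. For a compactly supported smooth section $\sigma$ of $E^*$ and $m>0$, put
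\[
 g=\one_{\{|h^*|\leq m\}}\,e^\psi\sigma^\sharp\,dV_\omega,\qquad
 L=\int_{\{|h^*|\leq m\}}|\sigma|^2_{h^*}e^\psi\,dV_\omega .
\]
The form $g$ is bounded and $M(g)=L/(nt)$. With $u$ as in \eqref{eq-optimal}, we get
\[
 L^2=\Bigl|\int\sigma(g)\Bigr|^2=\Bigl|\int\dbar\sigma\wedge u\Bigr|^2
 \leq\frac{L}{nt}\int|\dbar\sigma|^2_{h^*}e^\psi\,dV_\omega .
\]
Letting $m\to\infty$ gives
\begin{equation}\label{eq-dual}
 nt\int|\sigma|^2_{h^*}e^\psi\,dV_\omega\leq\int|\dbar\sigma|^2_{h^*}e^\psi\,dV_\omega .
\end{equation}

Let $\xi$ be a local holomorphic section of $E^*$ and put $W=|\xi|^2_{h^*}$. Let $\chi$ be a real cutoff function, supported in the domain of $\xi$ and equal to $1$ on an open set $D$. We apply \eqref{eq-dual} to $\sigma=\chi e^{-\psi}\xi$. For $x$ in a compact subset of $D$, the terms containing $\dbar\chi$ are $O(te^{-ct})$ for some $c>0$. Hence
\begin{align*}
 \sum_j\frac{\partial^2}{\partial x_j\partial\bar x_j}\int e^{-t|z-x|^2}\chi^2W\,dV_\omega
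 &=\int\bigl(t^2|z-x|^2-nt\bigr)e^{-\psi}\chi^2W\,dV_\omega\\
 &\geq-Cte^{-ct}.
\end{align*}
Multiplying by $t^n$ and letting $t\to\infty$, we find that $\sum_j\partial^2W/\partial z_j\partial\bar z_j\geq0$ as a distribution. This holds in every linear coordinate system, so $\idelbar W\geq0$.

Let $h_\e^*$ be the convolution of $h^*$ with a radial mollifier. The case of constant $\xi$ shows that, as $\e\downarrow0$, the forms $h^*_\e$ decrease to a form $\widehat h^*$ equal to $h^*$ almost everywhere. For holomorphic $\xi$, the function $|\xi|^2_{h^*_\e}$ is an average of translates of the functions $|\xi(\cdot+c)|^2_{h^*}$, and so it is psh. Thus $|\xi|^2_{\widehat h^*}$ is psh. The local forms $\widehat h^*$ glue, because psh functions that agree almost everywhere are equal.
\end{proof}

We next construct the forms that detect non-integrability.

\begin{lem}\label{lem-data}
Suppose that $|h^*|$ is integrable on no neighbourhood of the origin. Then there are a constant section $\xi$ of $E^*$ and, for large $k$, bounded $E$-valued $(n,n)$-forms $g_k$ supported in $\{|z|\leq1/k\}$ such that
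\[
 \|g_k\|_h\leq2^{-k},\qquad \xi(g_k)\geq0,\qquad \int\xi(g_k)=1 .
\]
\end{lem}

\begin{proof}
For some member $\xi$ of the dual frame, $|\xi|^2_{h^*}$ is integrable on no neighbourhood of $0$. Choose a measurable set $S_k\subset\{|z|\leq1/k\}$ on which $|h^*|$ is bounded and for which $m_k:=\int_{S_k}|\xi|^2_{h^*}\,dV\geq4^k$. Then $g_k=m_k^{-1}\one_{S_k}\xi^\sharp\,dV$ has $\|g_k\|_h^2=m_k^{-1}$ and the other required properties.
\end{proof}

\begin{remark}
The form $\sum_kg_k$ is square integrable for $h$ but is not locally integrable. So a definition requiring \emph{every} square integrable $(n,n)$-form to be the $\dbar$ of a current would already contain the assumption $h^*\in L^1_{\loc}$. This is why admissibility appears in Definition~\ref{def-optimal}.
\end{remark}

The following lemma is an $L^2$ version of Domar's theorem \cite[Theorem~2]{Dom57}, and its proof follows his method.

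\begin{lem}\label{lem-domar}
For $p>1$ and $M>0$ there is a constant $C$ with the following property. Let $D\subset\C$ be a disc with centre $a$ and radius $r$, and let $f\colon D\to\C^m$ be holomorphic. Let $W,F\geq0$ be measurable functions such that $|f|^2\leq WF$ almost everywhere and $\int_D(\log^+\log^+W)^p\leq Mr^2$. Then
\[
 |f(a)|^2\leq Cr^{-2}\int_DF .
\]
\end{lem}

\begin{proof}
By scaling and homogeneity, it suffices to bound $|f(0)|$ when $D=\Delta$ and $\int F\leq1$. The continuous subharmonic function $v=\log^+|f|$ satisfies $v\leq\max(\log^+W,\log^+F)$ almost everywhere. Hence $\int_\Delta(\log^+v)^p\leq M'$, where $M'$ depends only on $p$ and $M$.

Suppose that $v(0)=e^\kappa$ with $\kappa\geq2$. Put $\bar v(t)=\max_{|z|\leq t}v$, and let $J$ be the largest integer with $e^{\kappa+J}\leq\bar v(1/2)$. Choose $0=r_0<\dots<r_J\leq r_{J+1}=1/2$ with $\bar v(r_j)=e^{\kappa+j}$ for $j\leq J$, and put $d_j=r_{j+1}-r_j$. Take $z_j$ with $|z_j|\leq r_j$ and $v(z_j)=e^{\kappa+j}$. On the disc with centre $z_j$ and radius $d_j$ we have $v\leq e^{\kappa+j+1}$. By the mean value inequality, the set
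\[
 S_j=\{e^{\kappa+j-1}<v\leq e^{\kappa+j+1}\}
\]
fills at least the fraction $1/(e+1)$ of that disc, so its area is at least $d_j^2/2$. No point lies in more than two of the sets $S_j$. Therefore $\sum_j(\kappa+j-1)^pd_j^2\leq4M'$, and the Cauchy--Schwarz inequality gives
\[
 \frac14=\Bigl(\sum_{j=0}^Jd_j\Bigr)^2\leq4M'\sum_{j=0}^\infty(\kappa+j-1)^{-p}.
\]
Since $p>1$, this bounds $\kappa$.
\end{proof}

The main step is the next proposition. Its hypothesis may hold far from the origin, while its conclusion concerns the origin. We write $z=(z_1,z')$, and $dA$ for area measure.

\begin{prop}\label{prop-hyperplane}
Let $n\geq2$ and $p>1$, and let $h$ satisfy the solvability condition for all $q$ on a neighbourhood of the closure of $\Delta^n$. Suppose that
\begin{equation}\label{eq-transversal}
 \liminf_{r\to0}\ r^{-2}\int_{|z_1|<r}\ell_h(z_1,z')^p\,dA(z_1)<\infty
\end{equation}
for all $z'$ in a set $Z\subset\Delta^{n-1}$ of positive measure. Then $|h^*|$ is integrable near the origin.
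\end{prop}

\begin{proof}
Choose $\rho>0$ so small that $Z\cap A^{n-1}$ has positive measure, where $A=\{\rho<|\zeta|<1\}$. For $I\subset[n]:=\{1,\dots,n\}$, put
\[
 U_I=\{z\in\Delta^n: |z_j|>\rho\text{ for }j\in I\},\qquad V_I=U_I\setminus\{z_1=0\}.
\]
These sets are products of planar domains, hence Stein, and $U_{[n]}=V_{[n]}=A^n$.

For one of these sets $\Omega$, let $\cL^q(\Omega)$ be the space of admissible $E$-valued $(n,q)$-forms with $\|\cdot\|_h<\infty$. With $\|\cdot\|_h$ and the seminorms of $L^s_{\loc}(\Omega)$, it is a Fr\'echet space. The graph of $\dbar$ is closed in $\cL^{q-1}(\Omega)\times\cL^q(\Omega)$, and by hypothesis it projects onto the closed subspace of $\dbar$-closed forms. The open mapping theorem gives the following, for $q\geq1$:
\begin{equation}\label{eq-open}
 \begin{gathered}
 \text{if $\dbar\gamma_k=0$ and $\gamma_k\to0$ in $\cL^q(\Omega)$,}\\
 \text{then $\gamma_k=\dbar u_k$ with $u_k\to0$ in $\cL^{q-1}(\Omega)$.}
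 \end{gathered}
\end{equation}

\smallskip
\emph{Step 1: descents.}
We use the \v Cech differential
\[
 (\delta u)_I=\sum_{\nu=1}^l(-1)^{\nu-1}u_{I\setminus\{i_\nu\}},\qquad I=\{i_1<\dots<i_l\}.
\]
Let $g\in\cL^n(\Delta^n)$ be supported in $\{|z|<\rho\}$. A \emph{descent} of $g$ on $(U_I)$ is a sequence of cochains $u^l=(u_I)_{|I|=l}$, for $0\leq l\leq n-1$, with $u_I\in\cL^{n-1-l}(U_I)$ and
\[
 \dbar u^0=g,\qquad \dbar u^l=\delta u^{l-1}\quad(1\leq l\leq n-1).
\]
Each $\delta u^{l-1}$ is $\dbar$-closed: for $l=1$ because $g$ vanishes on every $U_{\{j\}}$, and for $l\geq2$ because $\delta^2=0$. So descents exist, and $f=\delta u^{n-1}$ is a holomorphic $(n,0)$-form on $A^n$. We call $f$ the \emph{end} of the descent. Descents on $(V_I)$ are defined in the same way.

Fix $\rho<R<1$. Let $\Gamma_I\subset U_I$ be the product, in the order of the coordinates, of the circles $|z_j|=R$ for $j\in I$ and the discs $|z_j|\leq R$ for $j\notin I$. Put $\Gamma=\Gamma_{[n]}$. We have
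\[
 \partial\Gamma_I=\sum_{j\notin I}(-1)^{\#\{i\in I:\,i<j\}}\,\Gamma_{I\cup\{j\}},
\]
and $d=\dbar$ on $(n,q)$-forms. For a smooth descent on $(U_I)$, Stokes' theorem thus gives
\[
 \sum_{|I|=l}\int_{\Gamma_I}\dbar u_I=\sum_{|I|=l+1}\int_{\Gamma_I}(\delta u^l)_I\qquad(0\leq l\leq n-1).
\]
Combining these identities, we obtain
\begin{equation}\label{eq-residue}
 \int_{\Delta^n}g=\int_\Gamma f .
\end{equation}
Convolution commutes with $\dbar$ and $\delta$, so \eqref{eq-residue} holds for every descent on $(U_I)$.

\smallskip
\emph{Step 2: formula \eqref{eq-residue} also holds for descents on $(V_I)$.}
After subtracting the restriction of a descent on $(U_I)$, we may assume that $g=0$. The solvability condition then gives, successively, cochains $b^0,\dots,b^{n-2}$ in the spaces $\cL^\bullet(V_I)$ with
\[
 \dbar b^0=u^0,\qquad \dbar b^l=u^l-\delta b^{l-1}\quad(1\leq l\leq n-2).
\]
The cochain $u^{n-1}-\delta b^{n-2}$ is holomorphic, and its \v Cech differential is $f$. Hence $f=\sum_{j=1}^nf_j$, where $f_j\in\cL^0(V_{[n]\setminus\{j\}})$ is holomorphic. For $j\geq2$, the form $f_j$ is holomorphic in $z_j$ on the whole disc, so $\int_\Gamma f_j=0$.

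It remains to treat $f_1=a\,dz_1\wedge\dots\wedge dz_n$, which is defined on $(\Delta\setminus\{0\})\times A^{n-1}$. The function
\[
 c(z')=\int_{|z_1|=r}a(z_1,z')\,dz_1
\]
is holomorphic on $A^{n-1}$ and independent of $r\in(0,1)$. For almost every $z'\in Z\cap A^{n-1}$, the function $|a(\cdot,z')|_h^2$ is integrable on $\Delta$, and $|a|^2\leq|h^*|\,|a|^2_h$ holds almost everywhere on $\Delta\times\{z'\}$. Fix such a $z'$. By \eqref{eq-transversal}, there are $M$ and $r_\nu\to0$ with $\int_{|z_1|<2r_\nu}\ell_h^p\,dA\leq Mr_\nu^2$. We apply Lemma~\ref{lem-domar} to the discs of radius $r_\nu$ centred on the circle $|z_1|=r_\nu$, and obtain
\[
 r_\nu^2\max_{|z_1|=r_\nu}|a(z_1,z')|^2\leq C\int_{|z_1|<2r_\nu}|a(z_1,z')|^2_h\,dA\longrightarrow0 .
\]
Thus $c(z')=0$. Since $c$ vanishes on a set of positive measure and $A^{n-1}$ is connected, $c$ vanishes identically. Hence $\int_\Gamma f_1=0$, as required.

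\smallskip
\emph{Step 3: conclusion.}
Suppose that $|h^*|$ is not integrable near the origin, and take $\xi$ and $g_k$ from Lemma~\ref{lem-data}. The supports of the $g_k$ shrink to a point outside $V_\emptyset$, and $\|g_k\|_h\to0$. Therefore $g_k\to0$ in $\cL^n(V_\emptyset)$. Applying \eqref{eq-open} at each stage, we obtain descents of $g_k$ on $(V_I)$ whose ends $F_k$ tend to $0$ in $\cL^0(A^n)$. As the $F_k$ are holomorphic, they tend to $0$ uniformly on $\Gamma$. But Step~2 gives $\int_\Gamma\xi(F_k)=\int\xi(g_k)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $G$ be the open set of points near which $|h^*|$ is integrable. By Proposition~\ref{prop-integrable}, it suffices to prove that $G=X$.

(a) Suppose that the centre of a relatively compact coordinate disc $\Delta$ is not in $G$, and take $\xi$ and $g_k$ from Lemma~\ref{lem-data}. There are admissible solutions of $\dbar u_k=g_k$ on $\Delta$ with $\|u_k\|_h\leq C2^{-k}$. For large $k$ they are holomorphic on $\{|z|>1/4\}$. By Lemma~\ref{lem-domar}, they tend to $0$ uniformly on $\{|z|=1/2\}$. This contradicts $\int_{|z|=1/2}\xi(u_k)=\int\xi(g_k)=1$.

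(b) The solvability condition holds for all $q$, including $q=n$. Take a coordinate polydisc in $U$ on which $\ell_h^p$ is integrable. We apply Lebesgue's differentiation theorem in the variable $z_1$, and then Fubini's theorem. It follows that, for almost every $c$, condition \eqref{eq-transversal} with the discs $|z_1-c|<r$ holds for almost every $z'$. Proposition~\ref{prop-hyperplane}, applied to a smaller polydisc centred at $(c,0)$, shows that $G\neq\emptyset$.

Now let $x\in\overline G$. Choose a coordinate ball of radius greater than $\sqrt n$ centred at $x$, and a point $y\in G$ with $|y|<1$. Since $n\geq2$, a unitary change of coordinates gives $y=(0,y')$. By Proposition~\ref{prop-integrable}, $|h^*|$ is essentially bounded near $y$. So \eqref{eq-transversal} holds for almost every $z'$ near $y'$, and Proposition~\ref{prop-hyperplane} gives $x\in G$. Thus $G$ is nonempty, open and closed, and $G=X$.
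\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

In this section $s=2$. We construct $\varphi$ so that $\dbar u=g$ always has solutions of arbitrarily small norm. The function $\varphi$ is a supremum of countably many weights. Each is concentrated near finitely many real hypersurfaces, and is so large there that a holomorphic function can imitate a jump across them. We start with the model in one variable.

\begin{lem}\label{lem-model}
Let $R>0$. For large $N$ there are continuous subharmonic functions $\lambda_N\geq0$ on $\{w\in\C:|\Re w|<R\}$ and numbers $t_N\downarrow0$ such that the three quantities
\[
 \sup_{\{\lambda_N>0\}}|\Im w|,\qquad
 \int_{\{\lambda_N>0\}}(1+\log^+\lambda_N)\,dA,\qquad
 t_N^{-2}\sup_{|\Im w|\leq t_N}e^{-\lambda_N}
\]
tend to $0$ as $N\to\infty$.
\end{lem}

\begin{proof}
Write $w=x+\sqrt{-1}\,y$ and $\zeta=e^{N(w+2R)}$. Then $|\zeta|$ depends only on $x$, and $e^{NR}<|\zeta|<e^{3NR}$. Assume that $e^{NR}>\pi/2$. Put
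\[
 S=\{|x|<R,\ |Ny|<\pi/2,\ |\Im\zeta|<\pi/2\},\qquad \lambda_N=\one_S\,\Re e^{\zeta}.
\]
The harmonic function $\Re e^\zeta$ is positive on $S$ and vanishes on the boundary of $S$ in $\{|x|<R\}$. So $\lambda_N$ is continuous and subharmonic. On $S$ we have
\[
 |y|\leq\frac{\pi}{2N}|\sin Ny|\leq\frac{\pi^2}{4N|\zeta|},\qquad 1+\log^+\lambda_N\leq2|\zeta| .
\]
Hence the first quantity tends to $0$, and the second is at most $2\pi^2R/N$. Finally put $t_N=N^{-1}e^{-3NR}$. If $|y|\leq t_N$, then $|\Im\zeta|\leq1$ and $\Re\zeta\geq e^{NR}/2$. Thus $\lambda_N\geq\frac12\exp(e^{NR}/2)$ there, and the third quantity tends to $0$.
\end{proof}

For open sets $U\subset V\Subset X$, let $\cA(U,V)$ be the set of all $a\in L^2(V,\mu)$ with the following property: for every $\eta>0$ there are $F\in\cO(V)$ and a continuous function $v\geq0$ on $V$ such that
\begin{equation}\label{eq-approx}
 \int_{\{v>0\}}(1+\log^+v)\,d\mu<\eta,\qquad
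 \int_U|F|^2\,d\mu+\int_V|F-a|^2e^{-v}\,d\mu<\eta .
\end{equation}
Since $e^{-v}\leq1$, this set is closed in $L^2(V,\mu)$.

\begin{lem}\label{lem-approx}
Let $\Omega$ be a Stein coordinate neighbourhood, and let $K\subset\Omega$ be a compact $\cO(\Omega)$-convex set, possibly empty. If $U\subset K\subset V\Subset\Omega$, then $\cA(U,V)$ contains every $a\in L^2(V,\mu)$ that vanishes on $K$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the open set of all $f\in\cO(\Omega)$ with $\Im f<0$ on $K$. By convexity, for each $x\in\Omega\setminus K$ there is $f\in\mathcal F$ with $\Im f(x)>0$. Given $x'\neq x$, a small perturbation also achieves $\Im f(x')\neq\Im f(x)$. By the Stone--Weierstrass theorem, the functions $\max(\Im f,0)$ with $f\in\mathcal F$ generate a dense subalgebra of the continuous functions on $\overline V$ that vanish on $K$.

Each generator is a uniform limit on $\overline V$ of linear combinations of functions $\one_{\{\Im f>c\}}$ with $c>0$. By Sard's theorem we may take the numbers $c$ to be regular values of $\Im f$, and $f-\sqrt{-1}\,c$ again belongs to $\mathcal F$. Since $\cA(U,V)$ is closed, it is enough to treat
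\[
 a=Q\bigl(\one_{\{\Im f_1>0\}},\dots,\one_{\{\Im f_m>0\}}\bigr),
\]
where $Q$ is a polynomial with $Q(0)=0$, each $f_j$ lies in $\mathcal F$, and $0$ is a regular value of each $\Im f_j$.

Choose a Stein open set $\Omega'$ with $V\subset\Omega'\Subset\Omega$, and choose $R>\max_j\sup_{\Omega'}|f_j|$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\lambda_N$ and $t_N$ from Lemma~\ref{lem-model}, define on $\Omega'$
\[
 a_N=Q\bigl(\chi(\Im f_1/t_N),\dots,\chi(\Im f_m/t_N)\bigr),\qquad v_N=\max_j\lambda_N\circ f_j .
\]
The function $v_N$ is continuous and psh. For large $N$, both $a_N$ and $v_N$ vanish on $K$. For some $d>0$, each $f_j$ is a submersion along the compact set $\overline{\Omega'}\cap\{|\Im f_j|\leq d\}$. So the image of $\mu|_{\Omega'}$ under $f_j$ has bounded density on $\{|\Im w|<d\}$, and Lemma~\ref{lem-model} gives
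\[
 \int_{\{v_N>0\}}(1+\log^+v_N)\,d\mu\longrightarrow0 .
\]

We have $a_N\to a$ in $L^2(V,\mu)$ by dominated convergence. Moreover $|\dbar a_N|\leq C/t_N$, and $\dbar a_N$ vanishes unless $|\Im f_j|\leq t_N$ for some $j$. H\"ormander's theorem \cite[Theorem~4.4.2]{Hor90} gives functions $w_N$ with $\dbar w_N=\dbar a_N$ and
\[
 \int_{\Omega'}|w_N|^2e^{-v_N}\,d\mu\leq C'\int_{\Omega'}|\dbar a_N|^2e^{-v_N}\,d\mu ,
\]
where $C'$ does not depend on the psh weight. The right-hand side tends to $0$ by Lemma~\ref{lem-model}. Thus $F=a_N-w_N$ and $v=v_N$ satisfy \eqref{eq-approx} for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $\mathcal B$ be a countable base of relatively compact open subsets of $X$ that contains $\emptyset$ and is closed under finite unions. For each pair $U\subset V$ in $\mathcal B$, choose a countable dense subset of $\cA(U,V)$. Arrange the resulting triples $(U,V,a)$ in a sequence in which each triple occurs infinitely often. For the $k$-th triple ($k\geq1$), choose $F_k$ and $v_k$ satisfying \eqref{eq-approx} with $\eta=2^{-k}\e$. Extend $v_k$ by zero to $X$, and put
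\[
 \varphi=\sup_kv_k .
\]
This function is lower semicontinuous and satisfies the integral bound in the theorem. In particular, it is finite almost everywhere, and $h=h_0e^{-\varphi}$ has $\ell_h\in L^1_{\loc}$. Since $e^{-\varphi}\leq e^{-v_k}\leq1$, we have
\begin{equation}\label{eq-dense}
 \inf_{F\in\cO(V)}\Bigl(\int_U|F|^2\,d\mu+\int_V|F-a|^2e^{-\varphi}\,d\mu\Bigr)=0
\end{equation}
for all $U\subset V$ in $\mathcal B$ and all $a\in\cA(U,V)$.

Let $\Omega,\omega,\psi,q,g$ be as in Definition~\ref{def-optimal}(i), and write
\[
 \|u\|_S^2=\int_S|u|^2_{\omega,h}e^{-\psi}\,dV_\omega\qquad(S\subset\Omega).
\]
We claim that for every $\eta>0$ there is a solution $u\in L^2_{\loc}$ of $\dbar u=g$ with $\|u\|_\Omega\leq\eta$.

Exhaust $\Omega$ by compact $\cO(\Omega)$-convex sets $K_j$, with $K_0=K_1=\emptyset$ and $K_j$ contained in the interior of $K_{j+1}$. We construct solutions $u_j\in L^2_{\loc}$ of $\dbar u_j=g$ such that
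\begin{equation}\label{eq-induction}
 \|u_j\|_{K_{j+1}}<\eta,\qquad \int_{K_j}|u_{j+1}-u_j|^2_{\omega,h_0}\,d\mu<4^{-j}.
\end{equation}
Let $u_0$ be any solution in $L^2_{\loc}$. It exists by Cartan's Theorem~B, because the $L^2_{\loc}$ Dolbeault complex is a fine resolution.

Suppose that $u_j$ is given. Choose $U,V\in\mathcal B$ with $K_j\subset U\subset K_{j+1}$ and $K_{j+2}\subset V\Subset\Omega$. By Cartan's Theorem~A, finitely many $\dbar$-closed forms $\gamma_i$ of the type $e\otimes dz_1\wedge\dots\wedge dz_n\wedge d\bar z_J$, with $e\in H^0(\Omega,E)$ and $|J|=q-1$, span the $E$-valued $(n,q-1)$-forms at every point of $\overline V$. On $V$ we can therefore write
\[
 \one_{\Omega\setminus K_{j+1}}u_j=\sum_ia_i\gamma_i ,
\]
where the $a_i\in L^2(V,\mu)$ vanish on $K_{j+1}$. By Lemma~\ref{lem-approx}, \eqref{eq-dense}, and the Oka--Weil theorem on $K_{j+2}$, there are $G_i\in\cO(\Omega)$ for which
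\[
 \int_{K_j}|G_i|^2\,d\mu+\int_{K_{j+2}}|G_i-a_i|^2e^{-\varphi}\,d\mu
\]
is as small as we wish. Put $u_{j+1}=u_j-\sum_iG_i\gamma_i$. This is again a solution, and on $K_{j+2}$ it equals $\one_{K_{j+1}}u_j+\sum_i(a_i-G_i)\gamma_i$. So we can achieve both $\|u_{j+1}\|_{K_{j+2}}<\eta$ and the second inequality in \eqref{eq-induction}. The $u_j$ converge in $L^2_{\loc}$ to a solution $u$, and $\|u\|_\Omega\leq\eta$ by Fatou's lemma. This proves the claim.

If $g\neq0$, then $M(g)>0$, and the claim gives \eqref{eq-optimal}. If $g=0$, take $u=0$. Hence $h$ is Nakano semipositive.

Finally, suppose that $h$ coincides almost everywhere with a Griffiths semipositive metric on some nonempty open set. Then $|h^*|$ is essentially bounded on a coordinate ball $\Omega$. Let $g\neq0$ be a smooth $(n,n)$-form with compact support in $\Omega$. The solutions given by the claim tend to $0$ in $L^2_{\loc}(\Omega)$ as $\eta\to0$. This forces $g=0$, a contradiction.
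\end{proof}

\section{Proof of Theorem \ref{thm-examples}}\label{sec-examples}

We use the H\"ormander--Demailly theorem \cite{Dem82} in the following form: if $v$ is a continuous psh function on a pseudoconvex open set $\Omega\subset\C^n$, then the metric $e^{-v}$ on the trivial line bundle over $\Omega$ is Nakano semipositive. We apply it with $\psi+|z|^2$ in place of $\psi$. This makes the right-hand side strictly smaller than $M(g)$ when $g\neq0$, and so leaves room for small errors.

The case $s=1$ needs a smoothing formula. Let $\theta\in C_c^\infty(\C)$ equal $1$ near $0$. Let $T_j$ and $S_j$ be convolution in the variable $z_j$ with $\theta(\zeta)/(\pi\zeta)$ and with the smooth function $-\theta_{\bar\zeta}(\zeta)/(\pi\zeta)$, respectively. Then
\begin{equation}\label{eq-homotopy}
 \gamma=\frac{\partial}{\partial\bar z_j}T_j\gamma+S_j\gamma .
\end{equation}
We will apply these operators to the terms of locally finite sums of compactly supported functions on $\Omega$. For each term we take the support of $\theta$ so small that the resulting sums are again of this kind.

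\begin{proof}[Proof of Theorem \ref{thm-examples}(1)]
Let $\Omega,\omega,\psi$ and $g\neq0$ be as in Definition~\ref{def-optimal}(i), with $q=n$. Write $\|\cdot\|$ for the $L^2$-norm defined by $\omega$ and $e^{-\psi-|z|^2}$. We need an admissible solution $u$ with $\|z_nu\|^2\leq M(g)$. By the H\"ormander--Demailly theorem, there is a form $v$ with
\[
 \dbar v=z_ng,\qquad \|v\|^2<M(g).
\]

We first find an admissible solution $u_0$ of $\dbar u_0=g$ with $z_nu_0\in L^2_{\loc}$. If $s=2$, any solution in $L^2_{\loc}$ will do. If $s=1$, use a partition of unity to split the coefficient of $g$ into compactly supported functions $\gamma\in L^1$ with $z_n\gamma\in L^2$. By \eqref{eq-homotopy},
\[
 \gamma=\sum_{j=1}^n\frac{\partial w_j}{\partial\bar z_j}+S_n\cdots S_1\gamma,\qquad
 w_j=T_jS_{j-1}\cdots S_1\gamma\in L^1 .
\]
We have $z_nw_j\in L^2$ for all $j$. Indeed, for $j<n$ the operator defining $w_j$ commutes with $z_n$. For $j=n$ the commutator is convolution on $\C^n$ with a bounded compactly supported function. Summing over the partition, we solve the equation up to a smooth $(n,n)$-form, and that form has a smooth primitive. This gives $u_0$.

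The $(n,n-1)$-form $v-z_nu_0$ is $\dbar$-closed and lies in $L^2_{\loc}$. Since $n\geq2$, it equals $\dbar b$ for some $b\in L^2_{\loc}$. There are smooth forms $b'$ that vanish near $\{z_n=0\}$ and make $\|\dbar b-\dbar b'\|$ arbitrarily small. To see this, use a partition of unity and convolution to reduce to smooth compactly supported forms. Then multiply by logarithmic cutoff functions $\chi_k(z_n)$, which vanish near $0$, tend boundedly to $1$ away from $0$, and satisfy $\|\dbar\chi_k\|_{L^2(\C)}\to0$.

Now $u=u_0+\dbar(b'/z_n)$ is an admissible solution, and $z_nu=v-(\dbar b-\dbar b')$. Hence $\|z_nu\|^2\leq M(g)$ for a suitable $b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-examples}(2)]
Write $z=x+\sqrt{-1}\,y$ and $\varphi=e^{1/y^2}$. In dimension one, \eqref{eq-optimal} does not depend on $\omega$, and we identify forms with their coefficients. Given $\Omega\subset\Delta$ and $\psi$, put
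\[
 d\nu=\frac{e^{-\psi-|z|^2}}{1+\psi_{z\bar z}}\,dA,\qquad
 \|u\|^2=\int_\Omega|u|^2he^{-\psi}\,dA,\qquad
 N(g)^2=\int_\Omega|g|^2e^{-\varphi}\,d\nu .
\]
In this normalization $M(g)=\int_\Omega|g|^2\psi_{z\bar z}^{-1}he^{-\psi}\,dA$, so $N(g)^2<M(g)$ when $0<M(g)<\infty$. It is therefore enough to prove that
\begin{equation}\label{eq-inf}
 \inf\{\|u\| : u\text{ admissible},\ u_{\bar z}=g\}\leq N(g)
\end{equation}
for every admissible $g$ with $N(g)<\infty$.

We first reduce the case $s=1$ to data in $L^2_{\loc}$. The function $e^{-\varphi/2}$ is Lipschitz, so its commutator with $T_1$ has a bounded kernel. Hence
\[
 \|e^{-\varphi/2}T_1\gamma\|_{L^2}+\|S_1\gamma\|_{L^\infty}\leq C\bigl(\|e^{-\varphi/2}\gamma\|_{L^2}+\|\gamma\|_{L^1}\bigr).
\]
Write $g=\sum_ig_i$ by a partition of unity, and put $\gamma_i=\one_{\{|g_i|>m_i\}}g_i$ and $w=\sum_iT_1\gamma_i$. Then $w\in L^1_{\loc}$, and $g-w_{\bar z}=\sum_i(g_i-\gamma_i+S_1\gamma_i)$ is locally bounded. By taking the $m_i$ large, we make $\|w\|$ and $N(w_{\bar z})$ arbitrarily small. So we may assume that $g\in L^2_{\loc}$.

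Next we approximate $\varphi$ from below by continuous subharmonic functions on $\Omega$. Let $I=\Omega\cap\R$. Choose a continuous function $t\colon I\to(0,1)$ so small that the set $\Sigma=\{x\in I,\ |y|<t(x)\}$ lies in $\Omega$ and $\int_\Sigma|g|^2\,d\nu<\infty$. There is a Lipschitz function $\tau\geq0$ on $(-1,1)$, positive exactly on $I$, such that
\[
 \tau''\leq1\text{ as a distribution},\qquad |\tau'|\geq2\tau\text{ a.e.},\qquad \tau\leq t^4e^{-1/t^2}\text{ on }I .
\]
Indeed, for the $k$-th component $(a,b)$ of $I$, take smooth monotone functions $\beta_+,\beta_-\geq0$ that are positive exactly for $x>a$ and for $x<b$, respectively. Put $\tau_k=\min(e^{2x}\beta_+,e^{-2x}\beta_-)$. We can arrange that both entries have $C^2$-norm at most $2^{-k}$, and that they vanish so fast at $a$ and $b$ that $\tau_k\leq t^4e^{-1/t^2}$ on $(a,b)$. Then $\tau=\sum_{k\geq1}\tau_k$ has the stated properties.

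For $0<\e\leq1$, put $r=y^2+\e\tau(x)$ and $\varphi_\e=e^{1/r}$. The function $r$ is positive on $\Omega$, so $\varphi_\e$ is continuous there. It is subharmonic, since in the sense of distributions
\[
 (\partial_x^2+\partial_y^2)\varphi_\e\geq r^{-4}e^{1/r}\bigl[(1+2r)(4y^2+4\e^2\tau^2)-3r^2\bigr]\geq0 ;
\]
the last inequality follows from $r^2\leq2ry^2+\e^2\tau^2$. The functions $\varphi_\e$ increase to $\varphi$ as $\e\downarrow0$. By the mean value theorem and the upper bound on $\tau$, we have $\varphi-\varphi_1\leq1$ on $\Omega\setminus\Sigma$. Consequently $\int_\Omega|g|^2e^{-\varphi_1}\,d\nu<\infty$.

The H\"ormander--Demailly theorem now gives solutions $u_\e\in L^2_{\loc}$ with
\[
 \|u_\e\|^2\leq\int_\Omega|u_\e|^2e^{-\varphi_\e-\psi-|z|^2}\,dA\leq\int_\Omega|g|^2e^{-\varphi_\e}\,d\nu .
\]
By dominated convergence, the right-hand side tends to $N(g)^2$ as $\e\downarrow0$. This proves \eqref{eq-inf}.
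\end{proof}

\end{document}
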